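# A short elementary proof of the Bell–Burris–Yeats theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell, Burris and Yeats extended the Skolem–Mahler–Lech theorem to recurrences with polynomial coefficients whose first and last coefficients are nonzero constants. We give a complete proof, over every field of characteristic zero, in under two pages. It uses only congruences between polynomials. It needs no $p$-adic numbers, no infinite series and no embedding theorem.

## 1. Introduction

Let $\mathbb N=\{0,1,2,\dots\}$. An *arithmetic progression* is a set $c+b\mathbb N$ with integers $c\ge0$ and $b\ge1$.

**Theorem** (Bell–Burris–Yeats [2]). *Let $K$ be a field of characteristic zero, let $d\ge1$, and let $P_1,\dots,P_d\in K[x]$, with $P_d$ a nonzero constant. Suppose that $f:\mathbb N\to K$ satisfies*
$$f(n)=\sum_{i=1}^d P_i(n)\,f(n-i)$$
*for all sufficiently large $n$. Then $\{n\in\mathbb N: f(n)=0\}$ is the union of a finite set and finitely many arithmetic progressions.*

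### Previous proofs

The proof in [2] has three parts. It embeds the data in $\mathbb Z_p$ by Lech's theorem [8]. It interpolates the subsequences $f(c+bn)$ by $p$-adic analytic functions, built by successive approximation. It then applies Strassmann's theorem [10].

Wibmer [11] deduced the Theorem from Bell's theorem on automorphisms of affine varieties [1], whose proof has the same three parts. Poonen [9] later gave a very short proof of the interpolation step. Cantat [5] gives a recent exposition of the Skolem–Mahler–Lech theorem and of Bell's extension.

The simplest previously available proof that I know therefore combines the embedding theorem in Cassels's form [6], Poonen's theorem and Strassmann's theorem. Poonen's theorem is applied to an iterate of the map $(x,v)\mapsto(x+1,A(x)v)$ in rescaled coordinates, where $A$ is the companion matrix.

For constant coefficients there is also an elementary proof, due to Hansel [7] (see [3, Chapter 6]). It relies on the binomial expansion of a matrix power $(I+pM)^n$. With polynomial coefficients this power becomes a product of $n$ different, generally noncommuting matrices, and the expansion is not available.

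### What is new

The contribution is a proof of the full Theorem that dispenses with all three of these theorems.

| Previous ingredient | What its proof needs | Replacement here |
|---|---|---|
| Embedding into $\mathbb Q_p$ | A primitive element and its discriminant; primes modulo which a given polynomial has a root; algebraically independent $p$-adic numbers; Hensel's lemma | Choose a basis, clear denominators, substitute $t\mapsto a+p^2t$ (§3) |
| Analytic interpolation | Convergence of a Mahler series in a Tate algebra | One recursion for polynomial matrices (Lemma 2) |
| Strassmann's theorem | Rearranging and factoring convergent $p$-adic series | One comparison of degrees (Lemma 1) |

The replacements do not reprove these theorems: no embedding into $\mathbb Q_p$ and no analytic function is constructed. The most advanced fact used is that a finitely generated field of characteristic zero is a finite extension of some $\mathbb Q(t_1,\dots,t_r)$.

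The ideas have the following sources. Working modulo powers of a prime on residue classes is Skolem's strategy. Lemma 1 is a variant of Hansel's key lemma, with the valuation estimates condensed into one reduction modulo $p^k$. Descending from $K$ by elementary algebra also has a precedent in Hansel's proof. The recursion in Lemma 2 is a polynomial-matrix form of Poonen's difference-operator argument, and it takes the place of the missing binomial expansion. The substitution in §3 is a formal version of the choice of $p$-adic transcendentals near an integer point in the embedding theorem [8, 6]; see also [4, Chapter 5].

## 2. Two lemmas

For a sequence $u$, put $\Delta u(n)=u(n+1)-u(n)$. The shift operator is $1+\Delta$, so the binomial theorem gives Newton's formula
$$u(n)=\sum_{j=0}^n\binom nj\,\Delta^ju(0).\tag{1}$$
Congruences between polynomials or matrices are taken coefficient by coefficient.

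**Lemma 1.** *Let $p$ be a prime, and let $u:\mathbb N\to\mathbb Z$ satisfy $p^{2j}\mid\Delta^ju(0)$ for all $j\ge 0$. If $u$ has $k\geq 1$ distinct zeros, then $p^k\mid u(n)$ for every $n$. In particular, if $u$ has infinitely many zeros, then $u=0$.*

*Proof.* Let $\mathbb Z_{(p)}$ be the ring of rational numbers with denominator prime to $p$. Let $n_1,\dots,n_k$ be the given zeros, fix $n$, and take $N\ge n,n_1,\dots,n_k$. By (1), the polynomial
$$U(x)=\sum_{j=0}^N\frac{\Delta^ju(0)}{j!}\;x(x-1)\cdots(x-j+1)$$
agrees with $u$ on $\{0,\dots,N\}$.

The exponent of $p$ in $j!$ is $\lfloor j/p\rfloor+\lfloor j/p^2\rfloor+\cdots\le j$, so $\Delta^ju(0)/j!\in p^j\mathbb Z_{(p)}$. Hence $U\in\mathbb Z_{(p)}[x]$, and modulo $p^k$ it has no terms of degree $\ge k$.

By the factor theorem,
$$U(x)=(x-n_1)\cdots(x-n_k)\,V(x)\qquad\text{with }V\in\mathbb Z_{(p)}[x].$$
Over any ring, the product of a monic polynomial of degree $k$ and a nonzero polynomial has degree at least $k$. So $V\equiv0\pmod{p^k}$, and therefore $p^k$ divides $U(n)=u(n)$. ∎

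From now on $R=\mathbb Z[t_1,\dots,t_r]$ is a polynomial ring, with $r=0$ allowed.

**Lemma 2.** *Let $q\ge2$ be an integer and let $A\in M_D(R[x])$. Suppose that each $A(n)$, $n\in\mathbb N$, is congruent modulo $q$ to an integer matrix with determinant prime to $q$. Put*
$$g=|\mathrm{GL}_D(\mathbb Z/q\mathbb Z)|,\qquad b=q^2g.$$
*Let $v:\mathbb N\to R^D$ satisfy $v(n+1)=A(n)v(n)$, let $c\in\mathbb N$, and put $w(n)=v(c+bn)$. Then $\Delta^jw(n)\equiv0\pmod{q^j}$ for all $j,n\ge0$.*

*Proof.* Put
$$B(x)=A(qgx+c+b-1)\cdots A(qgx+c+1)\,A(qgx+c).$$
Since $qg\cdot qn=bn$, we have $w(n+1)=B(qn)\,w(n)$.

Modulo $q$ we have $A(qgx+i)\equiv A(i)$, and this is an element of $\mathrm{GL}_D(\mathbb Z/q\mathbb Z)$ that depends only on $i \bmod q$. Group the $b$ factors of $B$ into $qg$ blocks of length $q$. Lagrange's theorem gives
$$B(x)\equiv\bigl(A(c+q-1)\cdots A(c)\bigr)^{qg}\equiv I\pmod q .$$
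Hence $G(x+q)B(x)\equiv G(x)\pmod q$ for every $G\in M_D(R[x])$. We may therefore define $G_j\in M_D(R[x])$ by
$$G_0=I,\qquad q\,G_{j+1}(x)=G_j(x+q)B(x)-G_j(x).$$

We claim that $\Delta^jw(n)=q^j\,G_j(qn)\,w(n)$ for all $n$, which proves the lemma. This is clear for $j=0$. If it holds for $j$, then
$$\Delta^{j+1}w(n)=q^j\bigl(G_j(qn+q)B(qn)-G_j(qn)\bigr)w(n)=q^{j+1}G_{j+1}(qn)\,w(n).\qquad∎$$

## 3. Proof of the Theorem

Replace $f(n)$ by $f(n+n_0)$ and each $P_i(x)$ by $P_i(x+n_0)$, with $n_0$ large. This only translates the zero set and discards finitely many of its elements. So we may assume that the recurrence holds for all $n\ge d$.

The column vector $v(n)=(f(n),\dots,f(n+d-1))^T$ then satisfies
$$v(n+1)=A(n)\,v(n)\qquad(n\ge0),\tag{2}$$
where $A(x)$ is the companion matrix: its last row is $(P_d(x+d),\dots,P_1(x+d))$, it has ones just above the diagonal, and its other entries are zero. Since $\det A=\pm P_d\in K^\times$, the matrix $A$ is invertible over $K[x]$.

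We now modify $A$ and $v$ three times, keeping the same notation and preserving (2).

**Step 1: choose a basis.** We may assume that $K$ is generated by $f(0),\dots,f(d-1)$ and the coefficients of the $P_i$. Then $K$ has finite degree $e$ over a purely transcendental subfield $F=\mathbb Q(t_1,\dots,t_r)$, with $r\ge0$. A basis of $K$ over $F$ identifies $K$ with $F^e$, and $K^d$ with $F^D$, where $D=de$. Regard $v(n)$ as a vector in $F^D$. Then
$$f(n)=0\iff\text{the first $e$ entries of $v(n)$ are zero.}\tag{3}$$
Every $K$-linear map is $F$-linear, so we obtain a ring homomorphism $M_d(K)[x]\to M_D(F)[x]$. Replace $A$ by its image, so that (2) still holds. The image is invertible over $F[x]$, and so $\det A\in F^\times$.

**Step 2: clear denominators.** Choose a nonzero $h\in R=\mathbb Z[t_1,\dots,t_r]$ with $hA\in M_D(R[x])$ and $hv(0)\in R^D$. Replace $A$ by $hA$ and $v(n)$ by $h^{n+1}v(n)$. This preserves (2) and (3). Now every $v(n)$ lies in $R^D$, and $\delta=\det A$ is a nonzero element of $R$.

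**Step 3: substitute.** Choose $a\in\mathbb Z^r$ with $\delta(a)\ne0$. Choose any prime $p\nmid\delta(a)$, and put $q=p^2$. Apply the substitution
$$t_i\longmapsto a_i+q\,t_i\qquad(1\le i\le r)$$
to $A$ and to every $v(n)$. This ring homomorphism $R\to R$ is injective, because it is invertible over $\mathbb Q$. So it preserves (2) and (3). It sends each $H\in R$ to a polynomial congruent to the integer $H(a)$ modulo $q$. Thus each $A(n)$ is now congruent modulo $q$ to an integer matrix of determinant $\delta(a)$, and Lemma 2 applies.

**Conclusion.** Let $b$ be as in Lemma 2. Fix $c\in\{0,\dots,b-1\}$, and suppose that $f(c+bn)=0$ for infinitely many $n$.

Fix an index $i\le e$ and a monomial in $t_1,\dots,t_r$. Let $u(n)\in\mathbb Z$ be the coefficient of this monomial in the $i$-th entry of $v(c+bn)$. By Lemma 2, $p^{2j}\mid\Delta^ju(0)$ for all $j$. By (3), $u$ has infinitely many zeros. So $u=0$ by Lemma 1. The index and the monomial were arbitrary, so (3) gives $f(c+bn)=0$ for all $n$.

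Thus on each of the $b$ progressions $c+b\mathbb N$, the sequence $f$ either vanishes identically or has finitely many zeros. This proves the Theorem. ∎

## 4. A remark on integer sequences

For integer sequences Steps 1–3 are unnecessary, and the two lemmas give an explicit statement under a weaker hypothesis.

**Corollary.** *Let $P_1,\dots,P_d\in\mathbb Z[x]$, and let $f:\mathbb N\to\mathbb Z$ satisfy $f(n)=\sum_{i=1}^dP_i(n)f(n-i)$ for $n\ge d$. Suppose that $P_d$ has no root modulo some prime $p$, and put $b=p^4\,|\mathrm{GL}_d(\mathbb Z/p^2\mathbb Z)|$. If $f(m)\ne0$, then the number of zeros of $f$ congruent to $m$ modulo $b$ is at most the exponent of $p$ in $f(m)$.*

*Proof.* The companion matrix has $\det A(n)=\pm P_d(n+d)$, which is prime to $p$. Let $c\in\{0,\dots,b-1\}$ be the residue of $m$ modulo $b$. Apply Lemma 2 with $R=\mathbb Z$ and $q=p^2$, and then apply Lemma 1 to $u(n)=f(c+bn)$. ∎

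It is noted in [2, §4] that, for integer sequences, the conclusion of the Theorem persists if $P_d$ has no root modulo each of infinitely many primes. The Corollary needs only one such prime, and that prime may be $2$. For example, it covers $P_d(x)=2x+1$.
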